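# Exact frequency bands of dipole-compression oscillations in a trapped 1D Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent simulations found that dipole-compression oscillations of a harmonically trapped one-dimensional (1D) Bose gas beat at two frequencies, which were attributed to holes and particles. I determine the frequency continuum of the underlying linearized generalized hydrodynamics at every repulsive coupling and every positive temperature. It consists of the odd harmonics of the quasiparticle orbital frequencies. A new inequality for the effective velocity confines these orbital frequencies between $\omega_x/\sqrt2$ and $\omega_x$, where $\omega_x$ is the trap frequency. The two lowest bands therefore lie in the universal, disjoint windows $(\omega_x/\sqrt2,\omega_x]$ and $(3\omega_x/\sqrt2,3\omega_x]$. Both are excited at every positive temperature. At strong coupling and in the nearly ideal gas, the whole response lies close to the bands. At strong coupling I also obtain both mean frequencies and their strengths explicitly at all temperatures.

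## Introduction

Collective oscillations are among the most precise probes of a trapped quantum gas. At zero temperature, a 1D Bose gas has discrete modes that follow from classical hydrodynamics (CHD) [1]. At $T>0$, the conservation laws of the Lieb–Liniger model [2] obstruct local thermalization, and the large-scale motion obeys generalized hydrodynamics (GHD) [3,4].

The dipole-compression (DC) oscillation distinguishes the two descriptions. In units of $\omega_x$, CHD gives one frequency. It moves from $\sqrt6$ (weak coupling) or $3$ (strong coupling) at $T=0$ to $\sqrt7$ at high $T$ [5,6]. De Rosi and Stringari showed that an ideal classical gas instead beats at $1$ and $3$ [6].

Mauron, Kheruntsyan and De Rosi [7] simulated GHD along five lines in the coupling–temperature plane and found two peaks, $\omega_1<\omega_2$. These exchange dominance near the temperature $T_A$ of the hole-induced anomaly [8]. The authors assigned $\omega_1$ to holes and $\omega_2$ to particles. They also reported $\omega_1<1$ near $T_A$, and the breathing frequencies $\omega_1=\sqrt3$ or $2$ at low $T$. More recently, Dittrich et al. [9] compared the linearized spectra of CHD and GHD in a uniform gas. To my knowledge, the GHD spectrum of the interacting thermal gas in a trap has not been determined.

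This Letter determines its continuum for all couplings and temperatures (Table I). The use of orbital harmonics and Weyl's theorem is adapted from the analysis of galaxies by Hadžić, Rein and Straub [10]. The bound on orbital frequencies extends the picture of Astrakharchik and Pitaevskii [11]. They found numerically that a single hole in the ground state oscillates between the dark-soliton frequency $1/\sqrt2$ [12] and $1$. All results below concern linear response in Euler-scale GHD, the equation simulated in Ref. [7].

**Table I.** DC frequencies in units of $\omega_x$. The last two rows are first order in the inverse coupling $1/\gamma_0$.

| | Lower component | Upper component |
|---|---|---|
| Continuum, any coupling, $T>0$ | $[\Omega_-,1]\subset(1/\sqrt2,1]$ | $[3\Omega_-,3]\subset(3/\sqrt2,3]$ |
| Mean, strong coupling, $T\to0$ | $1-8/(3\pi\gamma_0)$ | $3-256/(35\pi\gamma_0)$ |
| Mean, strong coupling, nondegenerate | $1-3/(4\sqrt2\gamma_0)$ | $3-9/(4\sqrt2\gamma_0)$ |

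## Model

Set $\hbar=m=\omega_x=k_B=1$, so that

$$H=\tfrac12\sum_i\left(-\partial_{x_i}^2+x_i^2\right)+g\sum_{i<j}\delta(x_i-x_j),\qquad 0<g<\infty .$$

Let $\lambda$ be the rapidity, $*$ convolution in $\lambda$, and $\varphi(\lambda)=g/[\pi(g^2+\lambda^2)]$. In the local density approximation, the equilibrium filling $\vartheta(x,\lambda)$ at temperature $T>0$ and central chemical potential $\mu_0$ solves the Yang–Yang equation [13]

$$\varepsilon=\frac{x^2+\lambda^2}{2}-\mu_0-T\,\varphi*\ln\left(1+e^{-\varepsilon/T}\right),\qquad \vartheta=\frac1{1+e^{\varepsilon/T}} .\tag{1}$$

I use the standard facts that its solution is smooth and even in each variable, and that the convolution term is bounded. Thus $\vartheta$ has Gaussian tails and a maximum $\vartheta_0<1$.

Dressing is defined by $h^{\rm dr}=h+\varphi*(\vartheta h^{\rm dr})=h+R(\vartheta h)$. The operator $R=\varphi+\varphi\vartheta\varphi+\cdots$ has a symmetric, positive kernel $R(\lambda,\lambda')$. Write

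$$a=1^{\rm dr},\qquad b=\lambda^{\rm dr},\qquad v=\frac ba,\qquad n(x)=\int\frac{d\lambda}{2\pi}\,\vartheta a .$$

Here $v$ is the effective velocity, $n$ is the density, and $1\le a\le(1-\vartheta_0)^{-1}$. Differentiating Eq. (1) gives $\partial_\lambda\varepsilon=b$ and $\partial_x\varepsilon=xa$.

The coupling parameter is $\gamma_0=g/n_0$, with $n_0=n(0)$. As in Ref. [7], regimes I–II denote the quasicondensate, III–IV the nearly ideal gas, and V–VI the strongly interacting gas. In a potential $V$, the filling evolves by [4]

$$\partial_t\vartheta+v[\vartheta]\,\partial_x\vartheta-V'(x)\,\partial_\lambda\vartheta=0 .\tag{2}$$

## Dipole Compression Modes

In equilibrium, quasiparticles move according to $\dot x=v$, $\dot\lambda=-x$, which conserves $\varepsilon$. The orbit $\varepsilon=E$ is closed, with angular frequency $\Omega(E)$. It is hole-like for $E<0$ and particle-like for $E>0$.

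**Theorem 1 (orbits).** *For all $g$, $T$ and $\mu_0$ there is a number $\kappa\le\min\{\vartheta_0,2/\gamma_0\}<1$ such that*

$$\frac{\lambda}{1+\kappa}\le v<\lambda\quad(\lambda>0),\qquad \frac1{\sqrt2}<\frac1{\sqrt{1+\kappa}}\le\Omega(E)<1 .\tag{3}$$

*Moreover, $\Omega(E)\to1$ as $E\to\infty$.*

The proof is in Appendix A. The lower bound matches both known limits for a hole in the ground state: $1/\sqrt2$ at weak coupling and $1-1/\gamma_0+\cdots$ at strong coupling [11,12].

Following Refs. [6,7], let the trap change at $t=0$ by $-\alpha F$, with $F=x^3/3-\sigma^2x$ and $\sigma^2=\langle x^2\rangle$. Write $\delta\vartheta=-\vartheta(1-\vartheta)u/T$. To first order in $\alpha$, Eq. (2) becomes (Appendix B)

$$\partial_tu+Lu=-\alpha F'b,\qquad L=D+C,\qquad D=v\,\partial_x-x\,\partial_\lambda,$$

$$(Cu)(x,\lambda)=2\pi x\int d\lambda'\,R(\lambda,\lambda')\,(v-v')\,w'u',\qquad w=\frac{a\,\vartheta(1-\vartheta)}{2\pi T}.\tag{4}$$

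Primes on functions of $(x,\lambda)$ denote evaluation at $(x,\lambda')$. The operator $D$ transports perturbations along orbits, and $C$ is the collective backflow.

The operator $A=iL$ is self-adjoint for the inner product $\langle u_1,u_2\rangle=\int w\,\bar u_1u_2\,dx\,d\lambda$, the hydrodynamic inner product of Ref. [14] up to a factor $T$. The skewness of the density profile, which is the signal used in Ref. [7], is

$$\mathrm{Skew}(t)=\frac{3\alpha}{N\sigma^3}\int_0^\infty(1-\cos\omega t)\,d\nu(\omega),\tag{5}$$

where $\nu$ is the spectral measure of $|A|$ in the vector $\Phi=Fa$. Since $A$ commutes with the inversion $(x,\lambda)\to(-x,-\lambda)$ and $\Phi$ is odd, only odd modes contribute.

By the *continuum* I mean the essential spectrum, that is, the spectrum without isolated eigenvalues of finite multiplicity.

**Theorem 2 (bands).** *For all $g$, $T$ and $\mu_0$, the continuum of $|A|$ on odd functions is exactly*

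$$\bigcup_{j=1,3,5,\dots}[\,j\Omega_-,\,j\,],\qquad \Omega_-=\inf_E\Omega(E)\in\left(1/\sqrt2,\,1\right).\tag{6}$$

*Every other odd frequency lies within $\eta=\|C\|$ of a band, and*

$$\eta\le\frac{2s}{\gamma_0},\qquad s=\frac1{n_0}\max_x|x\,n\,\partial_xn|^{1/2}.\tag{7}$$

*Also, $\eta$ and $\kappa$ are $O(g\ln g^{-1})$ as $g\to0$ at fixed $T$ and fixed $\mu_0<0$.*

The proof is in Appendix C. The intervals $(0,1/\sqrt2]$, $(1,3/\sqrt2]$ and $(3,5/\sqrt2]$ never contain continuum, so the first and third harmonics always form two separate bands. The same orbits, both hole-like and particle-like, build both bands. The bands differ in harmonic number, not in the type of excitation.

The shape factor $s$ is measurable. It equals $1$, $0.71$ and $0.61$ for semicircular, parabolic and Gaussian profiles. For $\gamma_0\ge6\max\{1,s\}$, Eqs. (3) and (7) exclude every odd frequency between $4/3$ and $2.26$. The peak at $\omega_1=2$ reported in regime VI [7] therefore cannot be a linear response of Eq. (2). The breathing mode itself is even, so it is absent from Eq. (5) in every regime.

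The next result shows that the DC quench reaches both bands.

**Theorem 3 (beating).** *For all $g$, $T$ and $\mu_0$, and every $\tau>0$,*

$$\nu\big((1-\tau,1)\big)>0\qquad\text{and}\qquad\nu\big((3-\tau,3)\big)>0 .$$

The proof is in Appendix D. The response thus always contains frequencies strictly below the trap frequency, and it is never a finite sum of sharp modes. There is no threshold temperature, although these weights may be very small at low $T$.

How nearly single-frequency the signal is can be decided from equilibrium data. With $\chi=\partial n/\partial\mu$, the moments $M_k=\int\omega^kd\nu$ are

$$M_0=\int\chi F^2dx,\qquad M_2=\int nF'^2dx,\qquad M_4=M_2+4\int x^2\,w\,v^2b^2\,dx\,d\lambda .\tag{8}$$

The first two are the sum rules of Ref. [6]. Put $\Lambda=M_0M_4/M_2^2-1$. By Chebyshev's inequality, the fraction of $\nu$ with $|\omega^2M_0/M_2-1|>\tau$ is at most $\Lambda/\tau^2$. Hence $\Lambda\ll1$ is a rigorous sufficient condition for a hydrodynamic-like single line at any coupling.

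At strong coupling, both lines can be computed at all temperatures, including across $T_A$. Let $n$, $P$ and $Q$ be the local moments $\int\lambda^k\vartheta\,d\lambda/2\pi$, for $k=0,2,4$, of the trapped ideal Fermi gas. Let $m_k=-k!\,T^k\,\mathrm{Li}_k(-e^{\mu_0/T})$. At fixed $T$ and $\mu_0$, the mean frequencies of the two lines are (Appendix E)

$$\omega_1=1-\frac{\int(5nQ-9P^2)\,dx}{4g\,(m_3-m_2^2/m_1)}+O(g^{-2}),\qquad \omega_2=3-\frac{\int(15nQ+9P^2)\,dx}{4g\,m_3}+O(g^{-2}).\tag{9}$$

Their weights under $\nu$ satisfy

$$\frac{h_1}{h_2}=9\left(1-\frac{m_2^2}{m_1m_3}\right)+O(g^{-1}).\tag{10}$$

Both frequency shifts are negative at every temperature, and their limits are given in Table I. The leading ratio in Eq. (10) starts as $3\pi^2(T/\mu_0)^2$, passes $1$ near $T=\mu_0/4$, and tends to $3$. This describes the exchange of dominance seen in Ref. [7].

The limit $3$ needs no anomaly. The equal structure-factor strengths of Ref. [6] enter $\nu$ divided by frequency, which already gives $3:1$. When the bands are unresolved, the relative strength $K_1=h_1^2/(h_1^2+h_2^2)$ of Ref. [7] therefore tends to $9/10$.

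## Conclusions

The continuum of the DC problem consists of odd harmonics of a single band of orbital frequencies, which lies in $(\omega_x/\sqrt2,\omega_x]$ at every coupling and positive temperature. The first and third harmonics are always separated and always excited. In the strongly interacting and nearly ideal limits, they account for the two lines of the beating.

Two questions remain open. In regimes I–II and the adjoining crossover, Eq. (6) and Theorem 3 hold, but Eq. (7) is too weak to exclude additional isolated modes in the gaps. I have also not proved that $\nu$ is absolutely continuous within the bands, so no damping rate is claimed.

## Appendix A: Velocity and orbit bounds

*Positivity.* If $h$ is odd, then for $\lambda>0$

$$(\varphi*h)(\lambda)=\int_0^\infty[\varphi(\lambda-\lambda')-\varphi(\lambda+\lambda')]\,h(\lambda')\,d\lambda',$$

and the bracket is positive. So an odd $h$ that is nonnegative on $\lambda>0$ satisfies $h^{\rm dr}\ge h$ there.

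In particular $b\ge\lambda$ for $\lambda>0$, so $\vartheta$ decreases strictly with $|\lambda|$. Also $\partial_\lambda a=[\varphi*(a\,\partial_\lambda\vartheta)]^{\rm dr}\le0$ for $\lambda>0$. Hence $f=\vartheta a$ is even and decreases strictly with $|\lambda|$.

*Velocity.* Define the odd function

$$S=(\lambda\varphi)*f=\int_0^\infty y\,\varphi(y)\,[f(\lambda-y)-f(\lambda+y)]\,dy,$$

which is positive for $\lambda>0$. Multiplying $a=1+\varphi*f$ by $\lambda$ gives $\lambda a=(\lambda+S)^{\rm dr}$. Therefore

$$r\equiv\lambda-v=S^{\rm dr}/a\ \ge\ S/a>0\qquad(\lambda>0).\tag{A1}$$

Since $|y\varphi(y)|\le1/2\pi$, we also have $|r|\le\|S\|_\infty\le n_0$.

Let $\kappa=\sup\partial_\lambda S$. The Fourier transforms of $\varphi$ and $\partial_\lambda S$ are $e^{-g|k|}$ and $g|k|e^{-g|k|}\hat f$. Thus

$$\partial_\lambda S=J*(f-\varphi*f),\qquad \hat J(k)=\frac{g|k|}{e^{g|k|}-1},\qquad J(\lambda)=\frac1{2\pi g}\left[\frac{g^2}{\lambda^2}-\frac{\pi^2}{\sinh^2(\pi\lambda/g)}\right].$$

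The kernel $J$ is positive and has integral $1$. Moreover $f-\varphi*f=1-(1-\vartheta)a\le\vartheta_0$, so $\kappa\le\vartheta_0$. Separately, $\partial_y(y\varphi)\le1/\pi g$ and $\int f\,d\lambda\le2\pi n_0$ give $\kappa\le2/\gamma_0$.

Positivity applied to $\kappa\lambda-S$ yields $\lambda a-b\le\kappa b$ for $\lambda>0$. With Eq. (A1), this proves the velocity bounds.

*Frequency.* Since $x\partial_x\varepsilon+\lambda\partial_\lambda\varepsilon\ge x^2+\lambda^2$, each level set of $\varepsilon$ is a closed curve around the origin. The polar angle $\Theta_k$ in the plane $(x,\lambda/k)$ obeys

$$-\dot\Theta_k=\frac{x^2+\lambda v}{k\,(x^2+\lambda^2/k^2)} .$$

For $k=\sqrt{1+\kappa}$ this is at least $1/k$, so $\Omega\ge1/k$. For $k=1$, averaging over a period gives

$$1-\Omega(E)=\overline{\lambda r/(x^2+\lambda^2)}>0.\tag{A2}$$

Because $r$ is bounded and $x^2+\lambda^2=2E+O(1)$, the right side is $O(E^{-1/2})$. This proves Theorem 1.

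Two further facts are needed at large $E$. First, $\lambda S\to2gn(x)$ as $|\lambda|\to\infty$, uniformly for $|x|\le1$. The orbit spends a time of order $E^{-1/2}$ in that strip. Equations (A1) and (A2) then give

$$1-\Omega(E)\ge cE^{-3/2}.\tag{A3}$$

Here and below, $c$ denotes positive constants independent of $E$. Second, $r$ has bounded first derivatives, so the period $\oint d\Theta_1/|\dot\Theta_1|$ has a bounded $E$-derivative. The same then holds for $\Omega$.

## Appendix B: Linear response and sum rules

Varying the dressing equation gives

$$\delta(h^{\rm dr})=(\delta h)^{\rm dr}+R(h^{\rm dr}\delta\vartheta).\tag{B1}$$

With $a\,\delta\vartheta=-2\pi wu$, this implies $a\,\delta v=2\pi\int R\,(v-v')\,w'u'\,d\lambda'$. Insert this into Eq. (2) and use $D\varepsilon=0$ and $\partial_x\varepsilon=xa$. The result is Eq. (4).

The symmetry of $R$ also gives

$$\delta\int h\,\vartheta a\,\frac{d\lambda}{2\pi}=-\int w\,h^{\rm dr}u\,d\lambda .$$

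A chemical-potential shift corresponds to $u=-a\,\delta\mu$, and a boost by $\delta k$ to $u=-b\,\delta k$. Hence

$$\int wa^2\,d\lambda=\chi,\qquad\int wb^2\,d\lambda=n,\qquad\partial_xn=-x\chi .\tag{B2}$$

The orbital flow preserves $\varepsilon$. It also preserves $a\,dx\,d\lambda$, because $\partial_xb=\partial_\lambda(xa)$. So $D$ is skew-adjoint. The operator $C$ has a real antisymmetric kernel and is bounded (Appendix C). Thus $A$ is self-adjoint.

Applying Eq. (B1) to derivatives in $x$ and $\lambda$ gives, for every polynomial $h(x,\lambda)$,

$$Lh^{\rm dr}=v\,(\partial_xh)^{\rm dr}-x\,(\partial_\lambda h)^{\rm dr}.\tag{B3}$$

In particular, $L\Phi=F'b$ and $L^2\Phi=F''vb-xF'a$.

The solution of Eq. (4) with $u(0)=0$ is therefore $u=-\alpha(1-e^{-tL})\Phi$. To first order, the third central moment of the density changes by $(3/N)\int F\,\delta n\,dx=-3\langle\Phi,u\rangle/N$. As $L$ and $\Phi$ are real, the spectral measure of $A$ in $\Phi$ is symmetric, and Eq. (5) follows.

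Finally, $M_{2k}=\|L^k\Phi\|^2$. Equation (B2) gives $M_0$ and $M_2$, and

$$M_4=\int\left[F''^2\int wv^2b^2d\lambda-2xF'F''n+x^2F'^2\chi\right]dx .$$

Integration by parts turns the last two terms into $M_2$, which proves Eq. (8).

## Appendix C: Bands and gaps

*Kernel bounds.* From $R=\varphi+\varphi\vartheta R$, $\varphi\le1/\pi g$ and $a=1+R\vartheta$, we get

$$0<R(\lambda,\lambda')\le a'/\pi g\le aa'/\pi g.\tag{C1}$$

Next,

$$[\lambda,R]=(1-\varphi\vartheta)^{-1}[\lambda,\varphi]\,(1-\vartheta\varphi)^{-1}.\tag{C2}$$

The kernel of $[\lambda,\varphi]$ is bounded by $1/2\pi$, so $|\lambda-\lambda'|R\le aa'/2\pi$. Since $r$ is bounded, $R\,|v-v'|$ is bounded uniformly in $x,\lambda,\lambda'$.

*Norm of $C$.* At fixed $x$, Eqs. (C1) and (B2) bound the squared Hilbert–Schmidt norm of $C$ by

$$\frac{4x^2}{g^2}\iint ww'a^2a'^2(v-v')^2\,d\lambda\,d\lambda'=\frac{8x^2n\chi}{g^2}.$$

The eigenvalues of a real antisymmetric operator occur in opposite pairs. Its squared operator norm is therefore at most half of this value, which gives Eq. (7).

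For $z=e^{\mu_0/T}<1$, evaluating Eq. (1) at the minimum of $\varepsilon$ gives $\vartheta_0\le z$. Then $\vartheta\le z(1-z)^{-1}e^{-(x^2+\lambda^2)/2T}$, so $f$ and $\partial_\lambda f$ are bounded uniformly in $g$. Splitting the convolutions at $|y|=1$ shows that $\|S\|_\infty$ and $\|f-\varphi*f\|_\infty$ are $O(g\ln g^{-1})$. The latter bounds $\kappa$.

On $L^2(d\lambda)$ we have $\|[\lambda,\varphi]\|=g$. Equation (C2) then gives

$$\eta\le\sup(2\pi|x|w)\left[\frac g{(1-z)^2}+\frac{2\|S\|_\infty}{1-z}\right]=O(g\ln g^{-1}).$$

*Spectrum of $D$.* Let $\xi$ be the angle that advances uniformly along an orbit, with $\xi=0$ at the right turning point. Write $\vartheta_E=\vartheta(1-\vartheta)/T$, a function of $E$ alone. Then

$$w\,dx\,d\lambda=\frac{\vartheta_E\,dE\,d\xi}{2\pi\Omega},\qquad D=\Omega(E)\,\partial_\xi .$$

Inversion acts as $\xi\to\xi+\pi$. Odd functions are therefore sums of $u_j(E)e^{-ij\xi}$ with $j$ odd, on which $iD$ multiplies by $j\Omega(E)$. Since $\Omega$ is continuous, Theorem 1 shows that the spectrum of $|iD|$ is the set (6), all of it essential. Adding the bounded operator $iC$ moves the spectrum by at most $\eta$.

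*Compactness.* Weyl's theorem states that $iD+iC$ and $iD$ have the same essential spectrum if $C(iD+i)^{-1}$ is compact [15]. This follows from three observations.

1. Since $\Omega>1/\sqrt2$, the resolvent is the norm limit of its truncations to finitely many harmonics.
2. The bounded kernel and the Gaussian decay of $w$ give $\|C\,\mathbf 1_{|\lambda|\le\tau}\|=O(\sqrt\tau)$.
3. At fixed $x$, $w\,d\lambda=\vartheta_E\,dE/(2\pi|v|)$ on each branch of an orbit, and $|v|>\tau/2$ when $|\lambda|>\tau$. On one harmonic, $C\,\mathbf 1_{|\lambda|>\tau}$ therefore has squared Hilbert–Schmidt norm at most $c\,\tau^{-2}\int x^2w\,dx\,d\lambda\int\vartheta_E\,dE<\infty$.

So $C(iD+i)^{-1}$ is a norm limit of compact operators. This proves Theorem 2.

## Appendix D: Excitation of both bands

Fix $j\in\{1,3\}$ and a large $E$. Put $\omega=j\Omega(E)$, and let $d$ be the distance from $\omega$ to the support of $\nu$. I show that $d\le cE^{-2}$.

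If $d>0$, the spectral theorem gives a vector $G$ with $(A-\omega)G=\Phi$ and $\|G\|\le\|\Phi\|/d$. Take the trial function

$$\psi=\frac{e^{-ij\xi}}{\vartheta_\varepsilon}\,\mathbf 1_{E<\varepsilon<E+\Delta},\qquad\Delta=e^{-2E/T}.$$

Then

$$|\langle\psi,\Phi\rangle|\le\big(\|(iD-\omega)\psi\|+\|C\psi\|\big)\,\|\Phi\|/d.\tag{D1}$$

*Overlap.* On large orbits, $a\to1$ and $x/\sqrt{2E}\to\cos\xi$ uniformly. The Fourier coefficients of $\cos^3\xi/3$ are $c_1=1/8$ and $c_3=1/24$. Hence

$$\langle\psi,\Phi\rangle=\Delta\,(2E)^{3/2}\,[c_j+o(1)].$$

*Transport term.* We have $\|\psi\|\le c\,\Delta^{1/2}e^{E/2T}$, and $d\Omega/dE$ is bounded. Hence $\|(iD-\omega)\psi\|\le c\,\Delta\,e^{-E/2T}$.

*Backflow term.* Let $\ell(x)$ be the length in $\lambda$ of the support of $\psi$ at position $x$. The kernel bound gives $|C\psi|\le c|x|\ell(x)$. Since $\int w\,d\lambda\le ce^{-x^2/2T}$,

$$\|C\psi\|^2\le c\int x^2e^{-x^2/2T}\,\ell(x)^2\,dx .$$

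Let $X=\sqrt{2E}\,[1+o(1)]$ be the turning point of the orbit $\varepsilon=E$. On this orbit, $|v|\le|\lambda|$ implies $\lambda^2\ge X^2-x^2$. Together with $|\partial_\lambda\varepsilon|\ge|\lambda|$, this gives

$$\ell(x)\le c\min\left\{\sqrt\Delta,\ \Delta/\sqrt{X^2-x^2}\right\}\qquad(|x|<X).$$

Beyond $X$, $\ell\le c\sqrt\Delta$ on an interval of length at most $c\Delta$, and $\ell=0$ further out.

The region $|x|\le\sqrt E$ contributes at most $c\Delta^2/E$ to the integral. The rest contributes at most $c\,\Delta^2E\,e^{-E/2T}\ln(1/\Delta)$, which is smaller. Thus $\|C\psi\|\le c\,\Delta E^{-1/2}$.

Equation (D1) now gives $d\le cE^{-2}$. By Eq. (A3), $j-\omega\ge cE^{-3/2}$, while $\omega\to j$ as $E\to\infty$. The support of $\nu$ therefore contains points strictly below $j$ and arbitrarily close to it. This proves Theorem 3.

## Appendix E: Strong coupling

Put $\zeta=x+i\lambda$, $p_1=\zeta(|\zeta|^2-4\sigma^2)$ and $p_3=\zeta^3$. Then $F=p_1/8+p_3/24+\text{c.c.}$

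At $g=\infty$, $m_k=\int_0^\infty E^k\vartheta_E\,dE$ with $E=|\zeta|^2/2$, and $\sigma^2=m_2/2m_1$. Hence

$$\|p_1\|^2=8(m_3-m_2^2/m_1),\qquad\|p_3\|^2=8m_3 .$$

For large finite $g$, write $q=\partial_xp_j$. Equation (B3) gives

$$(A-j)\,p_j^{\rm dr}=i\Gamma_j,\qquad \Gamma_j=v\,q^{\rm dr}-(\lambda q)^{\rm dr}=\frac2g\int\frac{d\lambda'}{2\pi}\,\vartheta'(\lambda-\lambda')(q'-q)+O(g^{-2}),$$

with the error measured in norm.

By Theorem 2, the spectrum of $A$ near $j=1,3$ forms isolated clusters of width $O(1/g)$. Let $\Pi_j$ project on the cluster near $j$. Since $\Gamma_j=O(1/g)$, we have $(1-\Pi_j)p_j^{\rm dr}=O(1/g)$. So $\Pi_j\Phi$ equals $p_1^{\rm dr}/8$ or $p_3^{\rm dr}/24$ up to $O(1/g)$, which gives Eq. (10).

On each cluster, $A-j=O(1/g)$. Its mean frequency is therefore

$$j-\frac{\mathrm{Im}\langle p_j,\Gamma_j\rangle}{\|p_j\|^2}+O(g^{-2}).$$

Write $q=q_0+q_1\lambda+q_2\lambda^2$. To first order,

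$$\tfrac g2\,\Gamma_j=-q_1(n\lambda^2+P)+q_2\lambda(P-n\lambda^2),$$

with $(q_1,q_2)=(2ix,1)$ for $j=1$ and $(6ix,-3)$ for $j=3$. At leading order, the moments $\int w\lambda^kd\lambda$ equal $\chi,\,n,\,3P,\,5Q$ for $k=0,2,4,6$. With $Y=n^2+P\chi$, this gives

$$\tfrac g2\,\mathrm{Im}\langle p_1,\Gamma_1\rangle=\int\left[-2x^2(x^2-4\sigma^2)Y-(6x^2+8\sigma^2)nP-3P^2+5nQ\right]dx,$$

$$\tfrac g2\,\mathrm{Im}\langle p_3,\Gamma_3\rangle=\int\left[-6x^4Y+54x^2nP-9P^2+15nQ\right]dx .$$

Now $\partial_x(nP)=-xY$ and $\partial_xP=-xn$. Integration by parts gives

$$\int x^2Y=\int nP,\qquad\int x^4Y=3\int x^2nP=\tfrac32\int P^2 .$$

The two integrals reduce to $\int(5nQ-9P^2)$ and $\int(15nQ+9P^2)$, which proves Eq. (9). The first is positive by the Cauchy–Schwarz inequality for the moments of $w$.

For Table I, put $k^2=2\mu_0-x^2$. As $T\to0$, the Sommerfeld expansion gives

$$5nQ-9P^2\simeq\tfrac43k^2T^2,\qquad 15nQ+9P^2\simeq\frac{4k^6}{\pi^2},\qquad m_3-\frac{m_2^2}{m_1}\simeq\frac{\pi^2T^2\mu_0}{3},$$

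together with $m_3\simeq\mu_0^3$ and $n_0\simeq\sqrt{2\mu_0}/\pi$. In the nondegenerate limit, $P=nT$, $Q=3nT^2$, $m_k=k!\,NT^{k-1}$ and $\int n^2dx=Nn_0/\sqrt2$. Substitution into Eq. (9) gives the last two rows.
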